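\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1|#2\right\rangle}

\begin{document}

\title{Unique Gabor expansions at critical density in every dimension and the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A coherent state $\e_z$ is the gaussian function in $\mathbb{R}^n$, moved by a shift and a modulation to a point $z$ of the phase space $\Phi$. Gabor \cite{Ga} proposed to place one such state in each cell of unit volume and to describe a signal by the coefficients of a series in these states. For this to work, the coefficients must exist, be unique and depend continuously on the signal.

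The case $n=1$ is well studied. A lattice with cells of unit area gives a complete system which is not a frame, and in general its series converge only as distributions, see Janssen \cite{Ja}. Lyubarskii and Seip \cite{LS} perturbed the lattice without changing its density. They obtained convergent series for smooth functions and a summation method for rough ones. Palamodov \cite{Pa} added one `sharp' point to the lattice and proved that every $f\in H^{\delta}$, $\delta>1$, then has a unique expansion with $l_2$-coefficients. Here $f\in H^{\delta}$ means that $f$ and $\hat f$ have $\delta$ derivatives in $L_2$.

Both arguments are planar. The first rests on entire functions with prescribed zeros, the second on the fact that the Zak transform of the gaussian has a single zero in a cell. For $n>1$ this zero becomes a complex hypersurface $\Theta$, the \textit{theta divisor}, and the single obstruction to an $l_2$-expansion becomes infinitely many. Tensor products of planar systems are available, but for them the losses of smoothness in the $n$ variables add up.

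We prove that the true loss is \textit{one derivative in every dimension}. Let $\Lambda$ be a symplectic lattice whose theta divisor is smooth; almost every symplectic lattice is of this kind. Fix $0<a<1$ and a large $R$, and move each node $\lambda\in\Lambda$ to
\begin{equation}
\lambda^{\sharp}=\lambda-\frac{a}{2\pi}\,\frac{\lambda}{R^2+|\lambda|^2}.\label{move}
\end{equation}
No nodes are added, and the displacements are as small as we please and tend to zero. Then \textit{every signal with finite variance in time and in frequency}, that is, every $f\in H^1$, \textit{has one and only one expansion}
\[
f=\sum_{\Lambda}c_{\lambda}\e_{\lambda^{\sharp}},\qquad\sum|c_{\lambda}|^2<\infty,
\]
and the coefficients depend continuously on $f$ (Theorem \ref{main}). Other values of $a$ give expansions in the whole scale $H^s$. For $-1<a<0$ the system is a basis of $L_2(\mathbb{R}^n)$ for spherical Fej\'er means. The result is sharp in two ways. No separated set of nodes whatever allows one to replace $H^1$ by $H^s$ with $s<1$. Also, the statement fails whenever $\Theta$ is singular, in particular for the cubic lattice $\mathbb{Z}^{2n}$, $n>1$. For $n=1$ the construction is close to those of \cite{LS} and \cite{Pa}, and the idea of relaxing the lattice comes from these papers.

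The theta divisor also determines how frames degenerate near the critical density. Let $A(\varepsilon)$ be the lower frame bound of the coherent states over $(1+\varepsilon)^{-1/2}\Lambda$. Borichev, Gr\"ochenig and Lyubarskii \cite{BGL} proved that $A(\varepsilon)\asymp\varepsilon$ for the square lattice in the plane. Gr\"ochenig, Romero and Speckbacher \cite{GRS} proved the upper estimate $A(\varepsilon)=O(\varepsilon)$ in all dimensions. We find the asymptotics for every symplectic lattice (Theorem \ref{frame}):
\[
A(\varepsilon)\sim\kappa\,\varepsilon^{m},
\]
where $m$ is the largest multiplicity of a point of $\Theta$ and $\kappa>0$ is explicit. Thus the order in \cite{GRS} is attained in every dimension, and a symplectic lattice attains it exactly when $\Theta$ is smooth. Complex geometry was applied to the existence of multivariate gaussian frames in \cite{GL} and \cite{LW}.

\section{Gabor transform and weights}

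We identify $\Phi$ with $\mathbb{C}^n$ and write $z=p+\imath\xi$, $z\cdot w=\sum z_jw_j$ and $\sigma(z,w)=\operatorname{Im}z\cdot\bar w$. Lebesgue measure in $\Phi$ is denoted by $\dd z$. Set
\[
T_zf(x)=\exp(2\pi\imath\xi\cdot x-\pi\imath p\cdot\xi)f(x-p),\quad
\e_0(x)=2^{n/4}\exp(-\pi|x|^2),\quad \e_z=T_z\e_0.
\]
The scalar product $\ip{\cdot}{\cdot}$ in $L_2=L_2(\mathbb{R}^n)$ is linear in the first argument. We have $T_zT_w=\exp(\pi\imath\sigma(z,w))T_{z+w}$ and
\begin{equation}
\ip{\e_z}{\e_w}=\exp\left(\pi\imath\sigma(z,w)-\frac{\pi}{2}|z-w|^2\right)
=\exp\left(\pi z\cdot\bar w-\frac{\pi}{2}|z|^2-\frac{\pi}{2}|w|^2\right).\label{ee}
\end{equation}
Put $Vf(z)=\ip{f}{\e_z}$ and $V^{\ast}F=\int F(z)\e_z\dd z$. Then $V^{\ast}Vf=f$ for every tempered distribution $f$, and
\begin{equation}
\int_{\Phi}|\ip{f}{T_zg}|^2\dd z=\|f\|^2\|g\|^2,\qquad f,g\in L_2.\label{moyal}
\end{equation}
These standard facts can be found in \cite{Fo} and \cite{Gr}.

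A family $\Gamma$ of points of $\Phi$ is \textit{relatively separated} if the number of its points in a unit ball is bounded. Take $R\geq1$ and put $\nu(z)=(R^2+|z|^2)^{1/2}$. For a function $F$ in $\Phi$, a tempered distribution $f$ and a sequence $c$ on $\Gamma$ we set
\[
\|F\|_s=\|\nu^sF\|_{L_2(\Phi)},\qquad\|f\|_s=\|Vf\|_s,\qquad
\|c\|_s^2=\sum_{\Gamma}\nu(\gamma)^{2s}|c_{\gamma}|^2,\qquad s\in\mathbb{R}.
\]
The last two norms define Hilbert spaces $H^s$ and $l_2^s$, which as sets do not depend on $R$. We have $H^0=L_2$, and $H^1$ consists of the functions such that $f$, $|x|f$ and $\nabla f$ are in $L_2$. \textit{Up to the end of Section \ref{relaxed}, the constants $C$ are independent of $R$.}

Since $\nu\geq1$ and $|\nabla\nu|\leq1$, we have
\begin{equation}
\nu(z)^s\leq\nu(w)^s(1+|z-w|)^{|s|}.\label{peetre}
\end{equation}

\begin{proposition}
\label{schur}Let $k(z)=\exp(-|z|^2/2)$ and let $\Gamma$ be relatively separated. Then for any $s$
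\[
\bigl\|k\ast|F|\bigr\|_s\leq C\|F\|_s,\qquad
\Bigl\|\sum_{\Gamma}|c_{\gamma}|k(\cdot-\gamma)\Bigr\|_s\leq C\|c\|_s.
\]
In particular $\|V^{\ast}F\|_s\leq C\|F\|_s$. For $c\in l_2^s$ the series $S_{\Gamma}c\doteq\sum c_{\gamma}\e_{\gamma}$ converges unconditionally in $H^s$, and $\|S_{\Gamma}c\|_s\leq C\|c\|_s$.
\end{proposition}

\textsc{Proof.} By (\ref{peetre}) the two inequalities reduce to unweighted ones for the kernel $(1+|z|)^{|s|}k(z)$, and these follow from Schur's test. The other assertions hold because $|\ip{\e_w}{\e_z}|\leq k(z-w)$. $\blacktriangleright$

\begin{corollary}
\label{comm}Let $\varphi$ be a bounded function in $\Phi$ such that $|\varphi(z)-\varphi(\gamma)|\leq\beta_{\gamma}|z-\gamma|$ for $z\in\Phi$, $\gamma\in\Gamma$. For any sequence $c$ of polynomial growth
\[
\|VS_{\Gamma}(\varphi c)-\varphi\,VS_{\Gamma}c\|_s\leq C\|\beta c\|_s.
\]
\end{corollary}

\textsc{Proof.} The function on the left equals $\sum(\varphi(\gamma)-\varphi(z))c_{\gamma}\ip{\e_{\gamma}}{\e_z}$. By (\ref{ee}) its modulus is at most $C\sum\beta_{\gamma}|c_{\gamma}|k(z-\gamma)$. $\blacktriangleright$

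\section{Zak transform and theta divisor}

A \textit{symplectic lattice} is a set $\Lambda=M(\mathbb{Z}^n+\imath\mathbb{Z}^n)$, where $M$ is a real linear map that preserves $\sigma$. The torus $X=\Phi/\Lambda$ has volume one, so $\Lambda$ has critical density. There is a unitary (metaplectic) operator $U$ which is an automorphism of the Schwartz space and satisfies $UT_{Mz}=T_zU$, see \cite{Fo}. For a Schwartz function $f$ we define
\[
\Delta(f)=\sum_{q\in\mathbb{Z}^n}Uf(q),\qquad Zf(w)=\Delta(T_wf).
\]
If $w=M(p+\imath\xi)$, then
\[
Zf(w)=\exp(-\pi\imath p\cdot\xi)\sum_{q}\exp(2\pi\imath\xi\cdot q)Uf(q-p).
\]
This is the usual Zak transform of $Uf$. Hence $Z$ extends to a unitary operator from $L_2$ to the $L_2$-space of a cell of $\Lambda$. For $\lambda\in\Lambda$ we have $\Delta T_{\lambda}=\chi(\lambda)\Delta$ with $\chi(\lambda)=\pm1$. The composition rule for the shifts now gives
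\begin{equation}
ZT_yf(w)=\exp(\pi\imath\sigma(w,y))Zf(w+y),\qquad ZT_{\lambda}f=E_{\lambda}Zf\label{zt}
\end{equation}
for $y\in\Phi$, $\lambda\in\Lambda$, where the functions
\[
E_{\lambda}(w)\doteq\chi(\lambda)\exp(2\pi\imath\sigma(w,\lambda))
\]
form an orthonormal basis of $L_2(X)$. By (\ref{zt}), translation by $\lambda$ multiplies $Zf$ by a unimodular factor which does not depend on $f$. Therefore $|Zf|$, $Zf\,\overline{Zg}$ and $Zf/Zg$ are functions on $X$.

Let $h_{\alpha}$, $\alpha\in\mathbb{Z}_+^n$, be the orthonormal Hermite functions. Their generating function
\[
\exp(\pi|y|^2/2)\,\e_y=\sum_{\alpha}\frac{\pi^{|\alpha|/2}y^{\alpha}}{\sqrt{\alpha!}}\,h_{\alpha}
\]
is an entire function of $y$ with values in the Schwartz space. Thus $\theta(w)\doteq\exp(\pi|w|^2/2)Z\e_0(w)$ is entire, and by (\ref{zt})
\[
\theta(w+\lambda)=\chi(\lambda)\exp(\pi w\cdot\bar{\lambda}+\pi|\lambda|^2/2)\,\theta(w).
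\]
This means that $X$ is a principally polarized abelian variety and $\theta$ is its theta function. The zeros of $\theta$ form the theta divisor $\Theta\subset X$, which is not empty. Put
\[
\rho=|Z\e_0|^2,\qquad\rho_j=\sum_{|\alpha|=j}|Zh_{\alpha}|^2.
\]
These are smooth functions on $X$, and by (\ref{zt})
\begin{equation}
\rho(v+y)=\exp(-\pi|y|^2)\Bigl|\sum_{\alpha}\frac{\pi^{|\alpha|/2}y^{\alpha}}{\sqrt{\alpha!}}Zh_{\alpha}(v)\Bigr|^2.\label{taylor}
\end{equation}
So the multiplicity of $\Theta$ at $v$, that is, the order of vanishing of $\theta$, is the least $j$ with $\rho_j(v)>0$.

\textbf{Definition.} We denote by $m=m(\Lambda)\geq1$ the largest multiplicity of a point of $\Theta$. The lattice is called \textit{regular} if $m=1$, that is, if $\dd\theta\neq0$ on $\Theta$.

\textbf{Remark.} The principally polarized abelian varieties with singular theta divisor form a proper closed analytic subset of the moduli space (Andreotti and Mayer \cite{AM}). Hence $\Lambda$ is regular for all $M$ in an open subset of full measure of the symplectic group. One always has $m\leq n$ (Koll\'ar \cite{Ko}). Equality holds exactly when $X$ is a polarized product of elliptic curves (Smith and Varley \cite{SV}), as it is for the cubic lattice. In particular, for $n=2$ such products are the only irregular cases.

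\section{Gabor series over the lattice}

We first solve the problem for the lattice itself, with coefficients in a space somewhat larger than $l_2$. Write $S=S_{\Lambda}$, and let $W_2^s(X)$ be the Sobolev space on the torus.

\begin{proposition}
\label{lat}Let $\Lambda$ be regular and $-1<t<0$. The operator $S$ is injective on $l_2^t$. Every $f\in H^{t+1}$ is equal to $Sd$ for a sequence $d$ such that
\[
\|d\|_t\leq C\|f\|_{t+1}.
\]
\end{proposition}

\begin{lemma}
\label{hardy}If $\Lambda$ is regular and $0<s<1$, then
\[
\int_X\rho^{-s}|F|^2\dd w\leq C\|F\|_{W_2^s(X)}^2,\qquad
\int_X\rho^{-s}|Zf|^2\dd w\leq C\|f\|_s^2.
\]
\end{lemma}

\textsc{Proof of Lemma.} The set $\Theta$ is a compact submanifold of real codimension two, and $\rho\asymp\operatorname{dist}(\cdot,\Theta)^2$. Take a partition of unity and straighten $\Theta$ in each chart. The first estimate then follows from Hardy's inequality \cite{He}
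\[
\int_{\mathbb{R}^2}|x|^{-2s}|u|^2\dd x\leq C\int_{\mathbb{R}^2}|\eta|^{2s}|\hat u|^2\dd\eta,\qquad0<s<1,
\]
applied in the two transversal variables.

For the second estimate put $F=|Zf|$. By (\ref{zt}) we have
\[
\|F(\cdot+y)-F\|_{L_2(X)}\leq\|T_yf-f\|.
\]
Since $VT_yf(z)=\exp(2\pi\imath\sigma(y,z))\ip{f}{T_z\e_{-y}}$, equation (\ref{moyal}) gives
\[
\|T_yf-f\|\leq\bigl\|(\exp(2\pi\imath\sigma(y,\cdot))-1)Vf\bigr\|_0+\|\e_{-y}-\e_0\|\,\|f\|.
\]
Here $\|\e_{-y}-\e_0\|\leq C|y|$, and by homogeneity
\[
\int_{\Phi}|\exp(2\pi\imath\sigma(y,z))-1|^2|y|^{-2n-2s}\dd y=C|z|^{2s}.
\]
Therefore
\[
\|F\|_{L_2(X)}^2+\int_{|y|<1}\|F(\cdot+y)-F\|_{L_2(X)}^2\frac{\dd y}{|y|^{2n+2s}}\leq C\|f\|_s^2.
\]
The left side is equivalent to $\|F\|_{W_2^s(X)}^2$, so the first estimate applies. $\blacktriangleright$

\textsc{Proof of Proposition.} As $R$ grows, $\|d\|_t$ decreases and $\|f\|_{t+1}$ increases. We may therefore take $R=1$. Put $s=t+1$ and $F=Zf/Z\e_0$. For a trigonometric polynomial $\psi$ on $X$ we use Lemma \ref{hardy} with the exponents $s$ and $1-s=-t$:
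\[
\int_X|F\psi|\leq\Bigl(\int_X\rho^{-s}|Zf|^2\Bigr)^{1/2}\Bigl(\int_X\rho^{s-1}|\psi|^2\Bigr)^{1/2}
\leq C\|f\|_s\|\psi\|_{W_2^{-t}(X)}.
\]
Thus $F$ is integrable, and by duality the numbers $d_{\lambda}=\int_XF\overline{E_{\lambda}}$ satisfy $\|d\|_t\leq C\|f\|_s$. If $g$ is a Schwartz function, then $Z\e_0\overline{Zg}$ is smooth and its Fourier series converges uniformly. Hence
\[
\ip{Sd}{g}=\sum d_{\lambda}\int_XE_{\lambda}Z\e_0\overline{Zg}=\int_XF\,Z\e_0\overline{Zg}=\ip{f}{g},
\]
that is, $Sd=f$.

Now let $d\in l_2^t$ and $Sd=0$. The distribution $u=\sum d_{\lambda}E_{\lambda}$ belongs to $W_2^t(X)$, and $u(\rho\overline{E_{\mu}})=\ip{Sd}{\e_{\mu}}=0$ for all $\mu\in\Lambda$. So $\rho u=0$ and $u$ is supported in $\Theta$. Take a smooth function $0\leq\eta_r\leq1$ which equals $1$ near $\Theta$, vanishes outside the $r$-neighborhood of $\Theta$ and has gradient $O(1/r)$. This neighborhood has volume $O(r^2)$. For smooth $\psi$ the norm of $\eta_r\psi$ is therefore $O(r)$ in $L_2(X)$ and $O(1)$ in $W_2^1(X)$. By interpolation it is $O(r^{1+t})$ in $W_2^{-t}(X)$. Consequently $u(\psi)=u(\eta_r\psi)\rightarrow0$ as $r\rightarrow0$, and $d=0$. $\blacktriangleright$

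\section{Moving the nodes}

To pass from $l_2^t$ to $l_2$ we show that the displacement (\ref{move}) has the same effect as a change of weight, up to an error of order $-2$. The weight is changed by the anti-Wick operator
\[
N_af\doteq V^{\ast}(\nu^aVf),\qquad a\in\mathbb{R}.
\]
We use the bounds $|\nabla^j\nu^a|\leq C\nu^{a-j}$, $j=1,2$, which are uniform in $R$.

\begin{lemma}
\label{inv}For any $a$ and $s$ we have $\|N_af\|_{s-a}\leq C\|f\|_s$. If $R$ is large enough, then $N_a:H^s\rightarrow H^{s-a}$ is invertible, and the norm of the inverse is bounded independently of $R$.
\end{lemma}

\textsc{Proof.} The first claim follows from Proposition \ref{schur}. Further,
\[
VN_af(z)-\nu(z)^aVf(z)=\int(\nu(w)^a-\nu(z)^a)\ip{\e_w}{\e_z}Vf(w)\dd w.
\]
By the mean value theorem and (\ref{peetre}), the kernel is bounded by $C\nu(w)^{a-1}k(z-w)$. So the $\|\cdot\|_{s-a}$-norm of the left side is at most $C\|f\|_{s-1}\leq CR^{-1}\|f\|_s$. Applying $V^{\ast}\nu^{-a}$ we get
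\[
\|N_{-a}N_af-f\|_s\leq CR^{-1}\|f\|_s.
\]
The same estimate holds for $N_aN_{-a}$ in $H^{s-a}$. For large $R$ both products are inverted by Neumann series. $\blacktriangleright$

\begin{lemma}
\label{key}Let $a\in\mathbb{R}$, $R\geq1$, and let $\lambda^{\sharp}$ be given by (\ref{move}). Then
\[
\nu(\lambda)^aN_{-a}\e_{\lambda}=\e_{\lambda^{\sharp}}+r_{\lambda},\qquad
|Vr_{\lambda}(z)|\leq C\nu(\lambda)^{-2}k(z-\lambda).
\]
\end{lemma}

\textsc{Proof.} Put $u=\lambda^{\sharp}-\lambda=-a\lambda/(2\pi\nu(\lambda)^2)$, so that $|u|\leq C/\nu(\lambda)$. Since $\sigma(\lambda,u)=0$, we have $\e_{\lambda^{\sharp}}=T_{\lambda}\e_u$. A translation of the variable in the integral defining $N_{-a}$ gives
\[
\nu(\lambda)^aN_{-a}\e_{\lambda}=T_{\lambda}g,\qquad
g\doteq\int\frac{\nu(\lambda)^a}{\nu(\lambda+y)^a}\ip{\e_0}{\e_y}\e_y\dd y.
\]
By Taylor's formula and (\ref{peetre}),
\[
\frac{\nu(\lambda)^a}{\nu(\lambda+y)^a}=1+\pi(u\cdot\bar y+\bar u\cdot y)+O\left(\nu(\lambda)^{-2}(1+|y|)^{|a|+4}\right).
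\]
The integrals of $1$, $y_j$ and $\bar y_j$ against $\exp(\pi y\cdot\bar z-\pi|y|^2)\dd y$ are equal to $1$, $0$ and $\bar z_j$ respectively. Hence by (\ref{ee})
\[
Vg(z)=(1+\pi u\cdot\bar z)\exp(-\pi|z|^2/2)+O\left(\nu(\lambda)^{-2}k(z)\right).
\]
In the remainder we used the estimate
\[
\int(1+|y|)^{|a|+4}\exp\left(-\frac{\pi}{2}|y|^2-\frac{\pi}{2}|y-z|^2\right)\dd y
\leq C(1+|z|)^{|a|+4}\exp\left(-\frac{\pi}{4}|z|^2\right)\leq Ck(z).
\]
The function $V\e_u(z)=\exp(\pi u\cdot\bar z-\pi|u|^2/2-\pi|z|^2/2)$ has the same main term, with remainder $O(|u|^2k(z))$. It remains to put $r_{\lambda}=T_{\lambda}(g-\e_u)$. $\blacktriangleright$

For sequences on $\Lambda$ define $S^{\sharp}c=\sum c_{\lambda}\e_{\lambda^{\sharp}}$ and $Kc=\sum c_{\lambda}r_{\lambda}$. The family $\{\lambda^{\sharp}\}$ is relatively separated and $\nu(\lambda^{\sharp})\asymp\nu(\lambda)$. Lemma \ref{key} and Proposition \ref{schur} yield, for any $b$ and $c\in l_2^b$,
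\begin{equation}
N_{-a}S(\nu^ac)=S^{\sharp}c+Kc,\qquad\|Kc\|_{b+1}\leq C\|c\|_{b-1}\leq CR^{-1}\|c\|_b.\label{inter}
\end{equation}
Indeed, the equation holds for finite sequences, and its three terms are continuous from $l_2^b$ to $H^b$.

\section{Relaxed Gabor expansion}\label{relaxed}

\begin{theorem}
\label{main}Let $n\geq1$, let $\Lambda\subset\Phi$ be a regular symplectic lattice, and let $a,b$ be real numbers with $b<a<b+1$. If $R$ is large enough, then every $f\in H^{b+1}$ has exactly one representation
\begin{equation}
f=\sum_{\Lambda}c_{\lambda}(f)\,\e_{\lambda^{\sharp}},\qquad c(f)\in l_2^b.\label{exp}
\end{equation}
The series converges unconditionally in $H^b$, and
\[
C^{-1}\|f\|_b\leq\|c(f)\|_b\leq C\|f\|_{b+1}.
\]
In particular, if $0<a<1$, every $f\in H^1$ has a unique expansion with $l_2$-coefficients, and it converges in $L_2$.
\end{theorem}

\textsc{Proof.} The number $t=b-a$ lies between $-1$ and $0$. Take $R$ so large that $N_{-a}$ is invertible from $H^t$ to $H^b$ and from $H^{t+1}$ to $H^{b+1}$. Let $S^{-1}:H^{t+1}\rightarrow l_2^t$ be the operator given by Proposition \ref{lat}. The composition
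\[
J\doteq\nu^{-a}S^{-1}N_{-a}^{-1}:H^{b+1}\rightarrow l_2^b
\]
is bounded uniformly in $R$, and $N_{-a}S(\nu^aJf)=f$. By (\ref{inter}), for large $R$ the operators $KJ$ in $H^{b+1}$ and $JK$ in $l_2^b$ have norm at most $1/2$, and $S^{\sharp}J=I-KJ$. Therefore
\[
c(f)=J(I-KJ)^{-1}f
\]
satisfies (\ref{exp}) and the upper estimate. The lower estimate and the convergence follow from Proposition \ref{schur}.

Suppose that $c\in l_2^b$ and $S^{\sharp}c=0$. By (\ref{inter}),
\[
N_{-a}S(\nu^ac)=Kc=N_{-a}S(\nu^aJKc).
\]
The operator $N_{-a}$ is injective on $H^t$, and $S$ is injective on $l_2^t$. Hence $c=JKc$, and so $c=0$. $\blacktriangleright$

\textbf{Remark 1.} The functionals $c_{\lambda}$ are continuous in $H^{b+1}$. By uniqueness they are biorthogonal to the system: $c_{\lambda}(\e_{\mu^{\sharp}})=\delta_{\lambda\mu}$. No node is moved by more than $|a|/(4\pi R)$.

\textbf{Remark 2.} For $n=1$ the map (\ref{move}) draws an area close to $a$ into a large disc. In this sense the extra point of \cite{Pa} corresponds to $a=1$ and $0<b<1$, which agrees with the condition $\delta>1$ there.

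\section{Summation and localization}

The choice $b=-1$ gives an expansion of an arbitrary signal of finite energy.

\begin{theorem}
\label{fejer}Let $\Lambda$ be regular, $-1<a<0$ and $R$ large enough. For every $f\in L_2(\mathbb{R}^n)$ there is exactly one numerical sequence $c$ such that
\begin{equation}
f=\lim_{L\rightarrow\infty}\sum_{|\lambda^{\sharp}|<L}\Bigl(1-\frac{|\lambda^{\sharp}|}{L}\Bigr)c_{\lambda}\e_{\lambda^{\sharp}}\quad\text{in }L_2.\label{fej}
\end{equation}
\end{theorem}

\textsc{Proof.} Take $c=c(f)\in l_2^{-1}$ from Theorem \ref{main} and $\varphi_L(z)=\max(1-|z|/L,0)$. The hypothesis of Corollary \ref{comm} holds with $\beta_{\gamma}=2/\max(L,|\gamma|)$. For $|\gamma|\leq2L$ this is the Lipschitz bound. For $|\gamma|>2L$ the difference $\varphi_L(z)-\varphi_L(\gamma)$ vanishes unless $|z-\gamma|\geq|\gamma|/2$. Hence
\begin{equation}
\|f-S^{\sharp}(\varphi_Lc)\|\leq\|(1-\varphi_L)Vf\|_0+C\|\beta c\|_0,\label{cut}
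\end{equation}
and both terms tend to zero by dominated convergence. Conversely, if a sequence $c$ satisfies (\ref{fej}), we apply the functional $c_{\mu}(\cdot)$, which is continuous in $L_2$, and get $c_{\mu}=c_{\mu}(f)$. $\blacktriangleright$

In particular this system is complete and minimal. A general complete and minimal system of coherent states need not have any linear summation method, even for $n=1$, see \cite{BBB}.

The choice $b=0$ gives a version of the `certainty principle' of \cite{Pa}. Its remainder is a power of $r$ rather than an exponential, but the nodes do not depend on the domain.

\begin{corollary}
Let $\Lambda$ be regular, $0<a<1$ and $R$ large enough. For any $f\in H^1$, any bounded domain $D\subset\Phi$ and any $r>0$ there is a linear combination $g$ of the states $\e_{\lambda^{\sharp}}$ with $\operatorname{dist}(\lambda^{\sharp},D)<r$ such that
\[
\|f-g\|\leq\Bigl(\int_{\Phi\backslash D}|\ip{f}{\e_z}|^2\dd z\Bigr)^{1/2}+\frac{C}{r}\|f\|_1.
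\]
The constant does not depend on $f$, $D$ or $r$.
\end{corollary}

\textsc{Proof.} Take $\varphi=\max(1-\operatorname{dist}(\cdot,D)/r,0)$, $\beta=1/r$ and $g=S^{\sharp}(\varphi c(f))$, and argue as in (\ref{cut}). $\blacktriangleright$

\section{Sharpness}

No arrangement of the nodes reduces the loss of one derivative.

\begin{theorem}
\label{opt}Let $\Gamma$ be any relatively separated family in $\Phi$, and let $s<b+1$. It is impossible that every $f\in H^s$ has exactly one representation $f=S_{\Gamma}c$ with $c\in l_2^b$.
\end{theorem}

\textsc{Proof.} Assume the contrary. The map $f\mapsto c$ has closed graph by Proposition \ref{schur}, so
\begin{equation}
\|c\|_b\leq C\|S_{\Gamma}c\|_s\quad\text{whenever }c\in l_2^b,\ S_{\Gamma}c\in H^s.\label{apriori}
\end{equation}
Choose $\mu\in\Phi$ whose first complex coordinate $\mu_1$ differs from $\gamma_1$ for all $\gamma\in\Gamma$, and write $\e_{\mu}=S_{\Gamma}c$ with $c\in l_2^b$. We claim that $c\in l_2^{b+1}$.

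Put $\varphi=\min(\nu,L)$. The hypothesis of Corollary \ref{comm} holds with $\beta_{\gamma}=2\varphi(\gamma)/\nu(\gamma)$. Indeed, if $\nu(\gamma)\leq2L$, then $\beta_{\gamma}\geq1$. Otherwise $|\varphi(z)-\varphi(\gamma)|\leq L=\varphi(\gamma)$, and the difference vanishes unless $|z-\gamma|\geq\nu(\gamma)/2$. Hence
\[
\|S_{\Gamma}(\varphi c)\|_s\leq\|\e_{\mu}\|_{s+1}+C\|\varphi c\|_{s-1}<\infty.
\]
Now (\ref{apriori}) gives $\|\varphi c\|_b\leq C+C\|\varphi c\|_{s-1}$ with $C$ independent of $L$. Since $s-1<b$, the terms of the last norm with large $\nu(\gamma)$ are absorbed by the left side. The remaining terms are finite in number and bounded independently of $L$. Letting $L\rightarrow\infty$ we obtain the claim.

The annihilation operator $\mathbf{a}=x_1+(2\pi)^{-1}\partial/\partial x_1$ is continuous on tempered distributions, and $\mathbf{a}\e_z=z_1\e_z$. Applying $\mathbf{a}-\mu_1$ to the expansion of $\e_{\mu}$ we get
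\[
\sum(\gamma_1-\mu_1)c_{\gamma}\e_{\gamma}=0.
\]
The coefficients of this series belong to $l_2^b$, so they vanish. Then $c=0$, which is absurd. $\blacktriangleright$

The assumption on the theta divisor is necessary as well.

\begin{theorem}
\label{nec}Let $\Lambda$ be a symplectic lattice which is not regular. There are no $a,b\in\mathbb{R}$ and $R\geq1$ for which every $f\in H^{b+1}$ has exactly one representation (\ref{exp}).
\end{theorem}

\textsc{Proof.} Otherwise (\ref{apriori}) holds for $S^{\sharp}$ with $s=b+1$. Put $t=b-a$. By (\ref{inter}) and Lemma \ref{inv}, every finite sequence $d=\nu^ac$ satisfies
\begin{equation}
\|d\|_t\leq C\|Sd\|_{t+1}+C\|d\|_{t-1}.\label{sub}
\end{equation}
Let $v$ be a point of $\Theta$ of multiplicity at least two, and let $\lambda_1,\dots,\lambda_{2n}$ be a basis of $\Lambda$. Since $\rho$ vanishes at $v$ to order at least four,
\[
\rho(w)\leq C\sum_j|q_j(w)|^4,\qquad q_j(w)\doteq\exp(2\pi\imath\sigma(w-v,\lambda_j))-1.
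\]
Take a smooth function $\varphi\neq0$ supported in $1<|z|<2$, and put $d_{\lambda}=\varphi(\lambda/L)\overline{E_{\lambda}(v)}$ and $F=\sum d_{\lambda}E_{\lambda}$. Up to unimodular factors, the Fourier coefficients of $q_j^2F$ are second differences of the sequence $\varphi(\lambda/L)$. Hence
\[
\|Sd\|^2=\int_X\rho|F|^2=O(L^{2n-4}).
\]
We have $\nu\asymp L$ in the shell $L/2<|z|<3L$. By (\ref{ee}), the contribution of its complement to $\|Sd\|_{t+1}$ decreases faster than any power of $L$. So the right side of (\ref{sub}) is $O(L^{t+n-1})$, whereas $\|d\|_t\asymp L^{t+n}$. This is a contradiction for large $L$. $\blacktriangleright$

\section{Frame bounds near critical density}

In this section $\Lambda$ is an arbitrary symplectic lattice. For $\varepsilon>0$ let $A(\varepsilon)$ and $B(\varepsilon)$ be the best constants in the inequalities
\[
A\|f\|^2\leq\sum_{\gamma\in(1+\varepsilon)^{-1/2}\Lambda}|\ip{f}{\e_{\gamma}}|^2\leq B\|f\|^2,\qquad f\in L_2.
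\]
The points of $\Theta$ of the largest multiplicity $m$ form the compact set $\Theta_m=\{\rho_0=\dots=\rho_{m-1}=0\}$, on which $\rho_m$ does not vanish.

\begin{theorem}
\label{frame}As $\varepsilon\rightarrow0$ we have
\[
\frac{A(\varepsilon)}{\varepsilon^m}\rightarrow\kappa\doteq\min_{\Theta_m}\rho_m>0,\qquad B(\varepsilon)\rightarrow\max_X\rho.
\]
\end{theorem}

The lower estimate comes from an identity between Gram matrices on the two sides of the critical density. For $0\leq\varepsilon<1$ and $\lambda,\mu\in\Lambda$ put $\tau=\sqrt{1-\varepsilon}$ and
\[
G_{\varepsilon}(\lambda,\mu)=\ip{\e_{\sqrt{1+\varepsilon}\,\lambda}}{\e_{\sqrt{1+\varepsilon}\,\mu}},\qquad
Q_{\varepsilon}^j(\lambda,\mu)=\sum_{|\alpha|=j}\ip{T_{\tau\lambda}h_{\alpha}}{T_{\tau\mu}h_{\alpha}}.
\]

\begin{lemma}
\label{refl}We have, entry by entry, $\overline{G_{\varepsilon}}=(1-\varepsilon)^n\sum_{j\geq0}\varepsilon^jQ_{\varepsilon}^j$.
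\end{lemma}

\textsc{Proof of Lemma.} By the composition rule for the shifts,
\begin{equation}
Q_{\varepsilon}^j(\lambda,\mu)=\exp(\pi\imath(1-\varepsilon)\sigma(\lambda,\mu))\,g_j(\tau(\lambda-\mu)),\quad
g_j(z)\doteq\sum_{|\alpha|=j}\ip{T_zh_{\alpha}}{h_{\alpha}}.\label{qj}
\end{equation}
It is classical \cite{Fo} that $\ip{T_zh_{\alpha}}{h_{\alpha}}=\exp(-\pi|z|^2/2)\prod_iL_{\alpha_i}(\pi|z_i|^2)$, where the Laguerre polynomials satisfy $\sum\varepsilon^jL_j(x)=(1-\varepsilon)^{-1}\exp(-\varepsilon x/(1-\varepsilon))$. Therefore
\[
(1-\varepsilon)^n\sum_j\varepsilon^jg_j(z)=\exp\left(-\frac{\pi}{2}\,\frac{1+\varepsilon}{1-\varepsilon}\,|z|^2\right).
\]
The right side of the identity in the Lemma is thus
\[
\exp\left(\pi\imath(1-\varepsilon)\sigma(\lambda,\mu)-\frac{\pi}{2}(1+\varepsilon)|\lambda-\mu|^2\right).
\]
Since $\sigma(\lambda,\mu)$ is an integer, we may replace $1-\varepsilon$ by $-(1+\varepsilon)$ in the phase. By (\ref{ee}) this gives $\overline{G_{\varepsilon}(\lambda,\mu)}$. $\blacktriangleright$

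\textsc{Proof of Theorem.} For a Hermitian matrix $Y$ let $\inf Y$ and $\sup Y$ be the bounds of its quadratic form on finite sequences of unit norm. They are not changed by conjugation of the entries.

By the duality principle of Gabor analysis (see \cite{JL}), the frame bounds of a Gabor system over a lattice $\Gamma$ are equal to the density of $\Gamma$ times the Riesz bounds of the system over the adjoint lattice $\{z:\sigma(z,\Gamma)\subset\mathbb{Z}\}$. The adjoint of $(1+\varepsilon)^{-1/2}\Lambda$ is $(1+\varepsilon)^{1/2}\Lambda$, so
\[
A(\varepsilon)=(1+\varepsilon)^n\inf G_{\varepsilon},\qquad B(\varepsilon)=(1+\varepsilon)^n\sup G_{\varepsilon}.
\]

The matrix $P_{\varepsilon}(\lambda,\mu)=\ip{\e_{\sqrt{\varepsilon}\lambda}}{\e_{\sqrt{\varepsilon}\mu}}$ is positive semidefinite and has unit diagonal. By Schur's theorem, the entrywise product $Y\circ P_{\varepsilon}$ satisfies
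\begin{equation}
\inf Y\leq\inf(Y\circ P_{\varepsilon})\leq\sup(Y\circ P_{\varepsilon})\leq\sup Y,\label{had}
\end{equation}
and the same is true for $\overline{P_{\varepsilon}}$. This is a form of the tensorization argument of Bellissard \cite{Be}, used also in \cite{GRS}. For a real continuous function $F$ on $X$ let $[F]$ be the matrix with entries $\int_XFE_{\lambda}\overline{E_{\mu}}$. Its bounds are $\min F$ and $\max F$. By (\ref{zt}), $G_0=[\rho]$ and $Q_0^j=[\rho_j]$.

\textit{Upper estimate.} By (\ref{ee}) we have $G_{\varepsilon}=G_0\circ P_{\varepsilon}$ and $|P_{\varepsilon}(\lambda,\mu)|^2=\exp(-\pi\varepsilon|\lambda-\mu|^2)$. Hence
\[
G_{\varepsilon}\circ\overline{P_{\varepsilon}}=[F_{\varepsilon}],\qquad
F_{\varepsilon}(v)\doteq\int_{\Phi}\rho(v+\sqrt{\varepsilon}\,y)\exp(-\pi|y|^2)\dd y.
\]
Now (\ref{had}) gives $\max F_{\varepsilon}\leq\sup G_{\varepsilon}\leq\max\rho$, which proves the assertion on $B$. It also gives $\inf G_{\varepsilon}\leq\min F_{\varepsilon}$. By (\ref{taylor}) and the orthogonality of monomials, for every $\varepsilon>0$
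\[
F_{\varepsilon}(v)=\sum_j\rho_j(v)\,\varepsilon^j(1+\varepsilon)^{-n-j}.
\]
Choosing $v\in\Theta_m$ with $\rho_m(v)=\kappa$ we obtain $\inf G_{\varepsilon}\leq\kappa\varepsilon^m+O(\varepsilon^{m+1})$.

\textit{Lower estimate.} Fix $L>1$ and put
\[
Y_{\varepsilon}=Q_{\varepsilon}^m+L\sum_{j<m}Q_{\varepsilon}^j,\qquad
g=g_m+L\sum_{j<m}g_j,\qquad
\kappa_L=\min_X\Bigl(\rho_m+L\sum_{j<m}\rho_j\Bigr).
\]
All the matrices $Q_{\varepsilon}^j$ are positive semidefinite. So for $\varepsilon\leq1/L$ Lemma \ref{refl} yields
\[
\inf G_{\varepsilon}\geq(1-\varepsilon)^n\varepsilon^m\inf Y_{\varepsilon}.
\]
We have $\inf Y_0=\kappa_L$, and therefore $\inf(Y_0\circ\overline{P_{\varepsilon}})\geq\kappa_L$. By (\ref{qj}), the matrices $Y_{\varepsilon}$ and $Y_0\circ\overline{P_{\varepsilon}}$ have the same phase factor $\exp(\pi\imath(1-\varepsilon)\sigma(\lambda,\mu))$. By Schur's test the norm of their difference is at most
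\[
\sum_{\Lambda}\left|g(\tau\lambda)-g(\lambda)\exp(-\pi\varepsilon|\lambda|^2/2)\right|.
\]
This sum tends to zero with $\varepsilon$, since $g$ is a Schwartz function. Thus $\liminf\varepsilon^{-m}\inf G_{\varepsilon}\geq\kappa_L$.

Finally, $\kappa_L\rightarrow\kappa$ as $L\rightarrow\infty$. Indeed, $\kappa_L\leq\kappa$, so a point $v_L$ where $\kappa_L$ is attained satisfies $\sum_{j<m}\rho_j(v_L)\leq\kappa/L$. Every limit point of $v_L$ therefore lies in $\Theta_m$, while $\kappa_L\geq\rho_m(v_L)$. $\blacktriangleright$

\textbf{Remark 1.} The order $\varepsilon$ given by regular lattices is the best possible among all relatively separated sets $\Gamma$. By \cite[Theorem 1.3]{GRS}, the lower frame bounds over $\Gamma$ and $\alpha\Gamma$ differ by at most $C|1-\alpha|$ for $1/2<\alpha<2$. Here $C$ depends only on $n$ and on the largest number of points of $\Gamma$ in a unit cube. A set of lower Beurling density less than one carries no Gabor frame \cite{CDH}. Hence, for small $\varepsilon$, a set of lower density $(1+\varepsilon)^n$ has lower frame bound at most $C\varepsilon$. At the other extreme, the cubic lattice has $m=n$, the largest exponent possible for a symplectic lattice.

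\textbf{Remark 2.} For an irregular lattice, Theorem \ref{nec} shows that one derivative does not suffice in (\ref{exp}). We have not determined the exact loss in this case, and we have not treated lattices that are not symplectic.

\end{document}
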